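\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.6cm,vmargin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Continuous solutions to balance laws without characteristics]{H\"older regularity of continuous solutions to balance laws: a proof without characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Caravenna, Marconi and Pinamonti: a continuous solution of a one-dimensional scalar balance law, with bounded source and with flux nonlinear of order $\ell$, is locally $\frac1\ell$-H\"older continuous, and its pointwise H\"older constant vanishes almost everywhere. Both assertions come from one non-crossing lemma for a family of explicit curves. No characteristics, covering theorems adapted to the solution, or blow-ups are needed. The Rademacher theorem for intrinsic Lipschitz functions in the first Heisenberg group follows.
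\end{abstract}

\maketitle

\section{Introduction}

A nonlinear flux regularizes the solutions of a conservation law, as has been known since Oleinik's estimate \cite{Ole}. Part of this effect survives in the presence of a rough source. Consider a continuous distributional solution of
\begin{equation}\label{e:law}
u_t+[f(u)]_x=g\quad\text{in an open set }\Omega\subset\R^2,\qquad g\in L^\infty(\Omega).
\end{equation}
Different values of $u$ travel at different speeds. If they start too close to each other, a bounded source cannot prevent them from colliding, in the future or in the past. Caravenna, Marconi and Pinamonti \cite{CMP} made this quantitative in the following theorem. The notion of nonlinearity is recalled in Definition~\ref{d:nonlinear}.

\begin{theorem}\label{t:main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\ell\ge2$ is an integer, $f\in C^\ell(\R)$, and $f$ is nonlinear of order $\ell$ at every point;
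\item[(b)] $\ell>1$ is real, $f\in C^1(\R)$, and $f$ is nonlinear of order $\ell$ in every compact interval.
\end{enumerate}
Then every continuous solution $u$ of \eqref{e:law} belongs to $C^{0,1/\ell}_{\loc}(\Omega)$, and for almost every $(t,x)\in\Omega$
\begin{equation}\label{e:little}
u(t+k,x+h)-u(t,x)=o\big((|h|+|k|)^{1/\ell}\big)\qquad\text{as }(h,k)\to0.
\end{equation}
\end{theorem}

The result is announced in \cite{CMP} for $f\in C^\ell$. The definition of nonlinearity given there has a pointwise version and an interval version, and (a) and (b) cover both. In \cite[\S~4]{CMP} the flux is only said to be $C^2$, but the proof uses the H\"older estimate for $C^\ell$ fluxes as well as the interval version of the definition. Either hypothesis suffices here.

The study of \eqref{e:law} along characteristics goes back to Dafermos \cite{Daf} and was carried out for general fluxes in \cite{ABC}. H\"older continuity was obtained in \cite{BCSC} for the quadratic flux and in \cite{Car} for convex fluxes. More recently, Ancona, Caravenna, Cliffe and Marconi \cite{ACCM} approached it, in any dimension, through the kinetic formulation of \cite{LPT}. They recover the exponent $\frac12$ for Burgers' equation by an iteration, while for $f(u)=u^\ell$ their general theorem gives the exponent $\frac1{2\ell-2}$.

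To our knowledge, the only proof of the whole statement is the original one. It starts from the Lipschitz continuity of $u$ along characteristics, and reaches the H\"older bound through a case analysis near the zeros of $f''$. For \eqref{e:little} it uses a Lebesgue differentiation theorem for tubes around characteristics, taken from \cite{Car}, followed by an estimate with three small parameters.

We replace the characteristics by the explicit curves that \emph{would be} characteristics if the source were a constant $p$. The proof then has three steps.
\begin{enumerate}
\item If $p$ is a strict lower bound for $g$, the difference quotients of $u$ along these curves are at least $p$, and similarly for an upper bound $q$. This is a maximum principle, valid for every $C^1$ flux.
\item Two curves cannot meet while they carry different values of $u$. This gives the H\"older bound directly, whether or not $f$ is convex. Where $f$ is convex or concave, it gives a constant of order $(q-p)^{1/\ell}$.
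\item At almost every point $z$, the inequalities of the first step hold for short times as soon as $p<g(z)<q$. The reason is that a $BV$ function of one variable with values in $\{0,1\}$ has isolated jumps. So $q-p$ can be taken arbitrarily small in the second step.
\end{enumerate}
Beyond basic measure theory, the only result that we quote is the textbook theorem on one-dimensional sections of a function with a measure derivative (Theorem~\ref{t:slicing}).

As in \cite{CMP}, the quadratic case yields the Rademacher theorem of Franchi, Serapioni and Serra Cassano \cite{FSSC} in the Heisenberg group $\mathbb H^1$. Here we do not need to quote from \cite{BCSC} that intrinsic Lipschitz functions solve Burgers' equation, since this comes out of the argument.

Several ingredients have precedents. Balancing mass on a thin strip is the idea of \cite{Daf}, and non-crossing is the mechanism behind \cite{BCSC,Car,CMP}. The kinetic identity of Lemma~\ref{l:kinetic} is known: it follows from the entropy equality of \cite{ABC} and is the starting point of \cite{ACCM}. We derive it directly from the first step. Combining density points with a H\"older bound is done for level sets in \cite[\S~4]{CMP}. For the quadratic flux our curves are projections of horizontal lines of $\mathbb H^1$. In that case the first step is a form of the cone property of \cite{FSSC,MV}, and the third is akin to the slicing by horizontal lines in \cite{CK}.

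\medskip
\textbf{Structure of the paper:}
The three steps occupy \S~\ref{S:prelim}, \S~\ref{S:Holder} and \S~\ref{S:finer}, and Theorem~\ref{t:main} is the union of Propositions~\ref{p:holder} and~\ref{p:little}. The Heisenberg group is treated in \S~\ref{S:Heis}. Appendix~\ref{S:flux} contains the two calculus facts about the flux that we use.

\section{Preliminary results}\label{S:prelim}

In this section $f$ is any function of class $C^1$.

\begin{definition}\label{d:curves}
Let $u\in C^0(\Omega)$. For $z=(t,x)\in\Omega$ and $p\in\R$ set
\[
\Gamma_p(z,s)=\Big(t+s,\ x+\int_0^sf'(u(z)+p\tau)\,d\tau\Big),
\qquad
Q_p(z,s)=\frac{u(\Gamma_p(z,s))-u(z)}{s}.
\]
The quotient is defined when $s\ne0$ and the arc of $\Gamma_p(z,\cdot)$ between $0$ and $s$ lies in $\Omega$. For $p<q$ and $\delta>0$, let $E(p,q,\delta)$ be the set of $z\in\Omega$ such that, for $0<|s|\le\delta$, both quotients below are defined and
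\[
Q_p(z,s)\ge p,\qquad Q_q(z,s)\le q .
\]
\end{definition}

The set $E(p,q,\delta)$ is relatively closed in an open set, hence Borel. It grows as $\delta$ decreases.

\begin{proposition}\label{p:comparison}
Let $u$ be a continuous solution of \eqref{e:law} and let $G>\|g\|_{L^\infty}$. Then, whenever the quotients are defined,
\begin{equation}\label{e:cone}
Q_{-G}(z,s)\ge-G,\qquad Q_G(z,s)\le G .
\end{equation}
\end{proposition}

\begin{proof}
The second inequality is the first one for $-u$, which solves \eqref{e:law} with flux $v\mapsto-f(-v)$ and source $-g$.

Suppose that the first one fails at $(z,s)$. Replace the number $u(z)$ by $u(z)-\varepsilon\sgn s$, with $\varepsilon>0$ small, both in the function $\tau\mapsto u(z)-G\tau$ and in the curve $\Gamma_{-G}(z,\cdot)$. We obtain an interval $[t_0,t_1]$, an affine function $v$ with $\dot v=-G$, and a curve $(t,\gamma(t))$ in $\Omega$ with $\dot\gamma=f'(v)$, such that
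\[
u(t_0,\gamma(t_0))>v(t_0),\qquad u(t_1,\gamma(t_1))<v(t_1).
\]
Fix $\eta>0$ so small that the curved triangle
\[
T=\{(t,x):\ t_0\le t\le t_1,\ |x-\gamma(t)|\le\eta(t_1-t)\}
\]
lies in $\Omega$ and $u>v$ on its base. Put $u_h(t,x)=\frac1h\int_x^{x+h}u(t,y)\,dy$. Fix $h>0$ so small that:
\begin{itemize}
\item for $(t,x)\in T$, the segment $\{t\}\times[x,x+h]$ lies in $\Omega$, and the oscillation of $f'(u)$ on it is less than $\eta$;
\item $u_h>v$ on the base of $T$, and $u_h<v$ at its apex.
\end{itemize}
Let $(\bar t,\bar x)$ be a point of $T\cap\{u_h\le v\}$ with the least time coordinate. Then $\bar t>t_0$ and, by continuity, $u_h(\bar t,\bar x)=v(\bar t)$.

We move the segment $[\bar x,\bar x+h]$ backwards with the Rankine--Hugoniot speed of its endpoints. By the mean value theorem there is $\theta$ between $u(\bar t,\bar x)$ and $u(\bar t,\bar x+h)$ such that $\sigma=f'(\theta)$ satisfies
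\begin{equation}\label{e:RH}
f(u(\bar t,\bar x+h))-f(u(\bar t,\bar x))=\sigma\,\big(u(\bar t,\bar x+h)-u(\bar t,\bar x)\big).
\end{equation}
Both $\theta$ and the average $v(\bar t)$ are values of $u$ on $\{\bar t\}\times[\bar x,\bar x+h]$, so $|\sigma-\dot\gamma(\bar t)|<\eta$. Hence, with $y(t)=\bar x+\sigma(t-\bar t)$, the point $(t,y(t))$ belongs to $T$ for $t<\bar t$ close to $\bar t$. The minimality of $\bar t$ gives
\begin{equation}\label{e:drop}
u_h(\bar t,\bar x)-u_h(t,y(t))<v(\bar t)-v(t)=-G(\bar t-t).
\end{equation}
On the other hand, integrate \eqref{e:law} over the parallelogram swept by the segment. This is justified by mollification, since $u$ is continuous, and it yields
\[
u_h(\bar t,\bar x)-u_h(t,y(t))
=\frac1h\int_t^{\bar t}\!\!\int_{y(\tau)}^{y(\tau)+h}g\,dx\,d\tau
-\frac1h\int_t^{\bar t}\Big[f(u(\tau,x))-\sigma u(\tau,x)\Big]_{x=y(\tau)}^{x=y(\tau)+h}d\tau .
\]
The last integrand is continuous, and it vanishes at $\tau=\bar t$ by \eqref{e:RH}. So the right-hand side is at least $-\|g\|_{L^\infty}(\bar t-t)+o(\bar t-t)$ as $t\uparrow\bar t$. This contradicts \eqref{e:drop}.
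\end{proof}

\section{H\"older regularity}\label{S:Holder}

From now on $f$ is as in Theorem~\ref{t:main}. Besides $f\in C^1$, we use only the following two properties, which are checked in Lemma~\ref{l:flux}.
\begin{enumerate}
\item[(N1)] Every real number lies in an open interval $V$ with this property, for some $c>0$: each nondegenerate compact interval $I\subset V$ contains points $a<b$ such that
\[
\big|f(a)-2f\big(\tfrac{a+b}2\big)+f(b)\big|\ge c\,|I|^\ell .
\]
\item[(N2)] Every real number outside a countable set $Z$ lies in an open interval $V$ such that, for some $c>0$,
\begin{equation}\label{e:N2}
|f'(v)-f'(w)|\ge c\,|v-w|^{\ell-1}\qquad\text{for all }v,w\in V.
\end{equation}
\end{enumerate}

\begin{proposition}\label{p:holder}
Every continuous solution $u$ of \eqref{e:law} belongs to $C^{0,1/\ell}_{\loc}(\Omega)$.
\end{proposition}

The proof uses part (i) of the next lemma. Part (ii) serves in \S~\ref{S:finer}.

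\begin{lemma}\label{l:crossing}
Let $z_1=(t,x_1)$ and $z_2=(t,x_2)$ belong to $E(p,q,\delta)$. Suppose that $a=u(z_1)$ and $b=u(z_2)$ satisfy $0<S\le\delta$, where $S=\frac{b-a}{q-p}$.
\begin{enumerate}
\item[(i)] If $p=-q$, then
\begin{equation}\label{e:second}
\big|f(a)-2f\big(\tfrac{a+b}2\big)+f(b)\big|\le q\,|x_2-x_1| .
\end{equation}
\item[(ii)] If \eqref{e:N2} holds on $[a-MS,\,b+MS]$, where $M=\max\{|p|,|q|\}$, then
\[
c\,(b-a)^\ell\le\ell\,(q-p)\,|x_2-x_1| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<s<S$, the definition of $E(p,q,\delta)$ gives
\begin{align*}
u(\Gamma_q(z_1,s))&\le a+qs<b+ps\le u(\Gamma_p(z_2,s)),\\
u(\Gamma_p(z_1,-s))&\le a-ps<b-qs\le u(\Gamma_q(z_2,-s)).
\end{align*}
In each line the two points are therefore distinct. They have the same time coordinate, so the difference of their space coordinates keeps the sign of $h=x_2-x_1$. Letting $s\uparrow S$ we get $h(h+J_+)\ge0$ and $h(h-J_-)\ge0$, where
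\[
J_+=\int_0^S\big(f'(b+p\tau)-f'(a+q\tau)\big)\,d\tau,\qquad
J_-=\int_0^S\big(f'(b-q\tau)-f'(a-p\tau)\big)\,d\tau .
\]
Consequently, if $J_+$ and $J_-$ have the same sign, then $\min\{|J_+|,|J_-|\}\le|h|$.

In case (i) both integrals equal $\frac1q\big(f(a)-2f(\frac{a+b}2)+f(b)\big)$. In case (ii) the function $f'$ is continuous and injective, hence monotone, on the given interval. So the integrals have the same sign, and
\[
|J_\pm|\ge c\int_0^S\big(b-a-(q-p)\tau\big)^{\ell-1}d\tau=\frac{c\,(b-a)^\ell}{\ell\,(q-p)} .\qedhere
\]
\end{proof}

\begin{example}
Inequality \eqref{e:second} is sharp. Take $f(v)=|v|^\ell$ and the stationary solution $u=|x|^{1/\ell}\sgn x$, whose source is $\sgn x$ (see \cite[\S~3]{CMP} for $\ell=2$). By Proposition~\ref{p:comparison} every $q>1$ is admissible, and for $x_1=-x_2$ the left-hand side equals $|x_2-x_1|$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{p:holder}]
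Fix $G>\|g\|_{L^\infty}$ and $z_0\in\Omega$. Take $V\ni u(z_0)$ and $c$ from (N1). By Proposition~\ref{p:comparison}, a small closed square $R$ centered at $z_0$ lies in $E(-G,G,\delta)$ for some $\delta>0$. Shrink $R$ so that $u(R)$ is contained in $V$ and has length at most $2G\delta$.

Let $(t,x),(t,y)\in R$ with $u(t,x)\ne u(t,y)$, and let $I$ be the interval between these two values. The numbers $a,b\in I$ given by (N1) are attained by $u(t,\cdot)$ between $x$ and $y$. Thus \eqref{e:second} yields
\begin{equation}\label{e:space}
c\,|u(t,y)-u(t,x)|^\ell\le G\,|y-x| .
\end{equation}

To pass to increments in time, let $L$ bound $|f'|$ on the closed $G\delta$-neighborhood of $u(R)$. Let $z=(t,x)$ and $z'=(t+k,x+h)$ be close to $z_0$. The two points $\Gamma_{\pm G}(z',-k)$ have the form $(t,y)$ with $|y-x|\le|h|+L|k|$. By \eqref{e:cone}, $u\ge u(z')-G|k|$ at one of them and $u\le u(z')+G|k|$ at the other. Hence
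\begin{equation}\label{e:time}
|u(t+k,x+h)-u(t,x)|\le G|k|+\max_{|y-x|\le|h|+L|k|}|u(t,y)-u(t,x)| .
\end{equation}
Together with \eqref{e:space}, this proves the claim near $z_0$.
\end{proof}

\section{Finer H\"older regularity}\label{S:finer}

We turn to the second half of Theorem~\ref{t:main}.

\begin{proposition}\label{p:little}
Every continuous solution $u$ of \eqref{e:law} satisfies \eqref{e:little} almost everywhere in $\Omega$.
\end{proposition}

We work with the subgraph of $u$. On $\Omega\times\R$, with coordinates $(t,x,v)$, let $\chi$ be the indicator function of $\{v\le u(t,x)\}$. Then $\mu=-\partial_v\chi$ is the image of the Lebesgue measure of $\Omega$ under $z\mapsto(z,u(z))$. For $p\in\R$ consider the vector field
\[
X_p=\partial_t+f'(v)\,\partial_x+p\,\partial_v .
\]
It is divergence free and acts on $\chi$ by $\langle X_p\chi,\varphi\rangle=-\int\chi\,X_p\varphi$. Its orbit through $(z,u(z))$ is
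\begin{equation}\label{e:orbit}
s\mapsto\big(\Gamma_p(z,s),\,u(z)+ps\big).
\end{equation}
For $p\ne0$ the map
\[
\Psi_p(t,x,v)=\big(t,\ x-f(v)/p,\ v-pt\big)
\]
is a $C^1$ diffeomorphism of $\R^3$, with Jacobian $1$, which transforms $X_p$ into $\partial_t$.

\begin{lemma}\label{l:kinetic}
Let $u\in C^0(\Omega)$ satisfy \eqref{e:cone} for some $G>0$. Then the distribution $u_t+[f(u)]_x$ is represented by a bounded Borel function $g$, and
\begin{equation}\label{e:kinetic}
X_p\chi=(g-p)\,\mu\qquad\text{for every }p\in\R .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:cone} and \eqref{e:orbit}, an orbit of $X_{-G}$ that meets the graph of $u$ stays afterwards in $\{v\le u\}$, as long as it remains in $\Omega\times\R$. So $\chi$ is nondecreasing along the orbits of $X_{-G}$. Likewise, the indicator function of $\{v<u\}$, which equals $\chi$ almost everywhere, is nonincreasing along those of $X_G$. Changing variables by $\Psi_{\mp G}$, we get $X_{-G}\chi\ge0\ge X_G\chi$. Since $X_p\chi=X_0\chi-p\mu$, this means
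\[
-G\mu\le X_0\chi\le G\mu .
\]
Nonnegative distributions are measures, so the Radon--Nikodym theorem gives $X_0\chi=g\mu$ with $g$ Borel and $|g|\le G$. As $\mu$ is carried by the graph, we may take $g=g(t,x)$. This proves \eqref{e:kinetic}.

Finally, test $X_0\chi=g\mu$ with $\varphi(t,x)\psi(v)$, where $\psi=1$ on an interval containing $u(\supp\varphi)$. On $\supp\varphi$, the integrals $\int\chi\psi\,dv$ and $\int\chi f'\psi\,dv$ differ from $u$ and $f(u)$ by constants. Hence $u_t+[f(u)]_x=g$.
\end{proof}

By Proposition~\ref{p:comparison}, the lemma applies to every continuous solution of \eqref{e:law}, and then $g$ is a Borel representative of the given source. We read \eqref{e:kinetic} one orbit at a time, by means of the following standard fact; see \cite[\S~3.11, in particular Theorem~3.103]{AFP}. For $A\subset\R\times\R^2$ and $\xi\in\R^2$ we write $A_\xi=\{t:(t,\xi)\in A\}$.

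\begin{theorem}\label{t:slicing}
Let $w$ be a bounded Borel function on an open set $U\subset\R\times\R^2$, and suppose that $\partial_tw$ is a Radon measure. Then $w_\xi=w(\cdot,\xi)$ belongs to $BV_{\loc}(U_\xi)$ for almost every $\xi$, and
\[
\partial_tw(A)=\int_{\R^2}Dw_\xi(A_\xi)\,d\xi\qquad\text{for every compact }A\subset U .
\]
\end{theorem}

\begin{lemma}\label{l:ae}
Let $u$ be a continuous solution of \eqref{e:law} and let $p<q$ be nonzero. Then almost every $z$ with $p<g(z)<q$ belongs to $E(p,q,\delta)$ for some $\delta>0$.
\end{lemma}

\begin{proof}
Let $B$ be the Borel set of points $z$ such that $g(z)>p$, but $Q_p(z,s)<p$ for some values of $s$ arbitrarily close to $0$. We show that every compact $K\subset B$ is negligible. Put
\[
w=\chi\circ\Psi_p^{-1},\qquad A=\{\Psi_p(z,u(z)):z\in K\}.
\]
By \eqref{e:kinetic}, which extends to test functions in $C^1_c$, the derivative $\partial_tw$ is the image of $(g-p)\mu$ under $\Psi_p$. So almost every $w_\xi$ is a $BV_{\loc}$ function with values in $\{0,1\}$, and $Dw_\xi$ is a locally finite sum of Dirac masses with weights $\pm1$.

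For such a $\xi$, no mass of weight $+1$ lies in $A_\xi$. Indeed, suppose that there is one at $t$, where $(t,\xi)=\Psi_p(z,u(z))$. Then
\[
w_\xi(t+s)=\chi\big(\Gamma_p(z,s),\,u(z)+ps\big)
\]
equals $1$ for almost every small $s>0$, and $0$ for almost every small $s<0$. In both cases $Q_p(z,s)\ge p$. By continuity this inequality holds for all small $s\neq0$, so $z\notin B$.

Theorem~\ref{t:slicing} now gives
\[
\int_K(g-p)\,dt\,dx=\partial_tw(A)=\int_{\R^2}Dw_\xi(A_\xi)\,d\xi\le0 .
\]
Since $g>p$ on $K$, the set $K$ is negligible, and hence so is $B$. The same argument, with $q$ in place of $p$ and the masses of weight $-1$, shows that at almost every $z$ with $g(z)<q$ we have $Q_q(z,s)\le q$ for all small $s\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:little}]
Let $\mathcal E$ be the countable family formed by the sets $E(p,q,\delta)$ with rational parameters and by the level sets $\{u=v\}$ with $v\in Z$. Call $z=(t,x)$ \emph{regular} if:
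\begin{itemize}
\item for all nonzero rationals $p<g(z)<q$ there is a rational $\delta>0$ with $z\in E(p,q,\delta)$;
\item whenever $z\in E\in\mathcal E$, the section $E^t=\{y:(t,y)\in E\}$ has density one at $x$.
\end{itemize}
Almost every point is regular, by Lemma~\ref{l:ae}, the Lebesgue density theorem on the line and Fubini's theorem. In view of \eqref{e:time} and of $\ell>1$, it suffices to show that at a regular point
\[
\Lambda:=\limsup_{y\to x}\frac{|u(t,y)-u(t,x)|}{|y-x|^{1/\ell}}=0 .
\]

If $z\in E\in\mathcal E$, then $\Lambda$ does not change when $y$ is restricted to $E^t$. Indeed, by density we can associate to each $y$ a point $y'\in E^t$ with $y'-y=o(|y-x|)$, and then $u(t,y')-u(t,y)=o(|y-x|^{1/\ell})$ by Proposition~\ref{p:holder}.

If $u(z)\in Z$, the choice $E=\{u=u(z)\}$ gives $\Lambda=0$. Otherwise take $V\ni u(z)$ and $c$ from (N2). Choose nonzero rationals $p<g(z)<q$ and a set $E=E(p,q,\delta)\in\mathcal E$ containing $z$. Since $u$ is continuous, Lemma~\ref{l:crossing}(ii) applies to $(t,x)$ and $(t,y)$, in a suitable order, whenever $y\in E^t$ is close to $x$ and $u(t,y)\ne u(t,x)$. Therefore
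\[
c\,\Lambda^\ell\le\ell\,(q-p).
\]
The constant $c$ does not depend on $p$ and $q$, and $q-p$ is arbitrarily small. So $\Lambda=0$.
\end{proof}

\section{The Rademacher theorem for intrinsic Lipschitz functions}\label{S:Heis}

We identify a vertical subgroup of $\mathbb H^1$ with $\R^2$, calling $t$ the horizontal coordinate and $x$ the central one. Let $\omega\subset\R^2$ be open and let $\phi:\omega\to\R$. Following \cite{ASCV} and \cite[\S~5]{CMP}, the graph quasidistance between $z=(t,x)$ and $z'=(t',x')$ is
\[
d_\phi(z,z')=|t'-t|+\big|x'-x-\tfrac12(\phi(z)+\phi(z'))(t'-t)\big|^{1/2}.
\]

\begin{definition}
The function $\phi$ is \emph{intrinsic Lipschitz} if there is $L>0$ such that $|\phi(z')-\phi(z)|\le L\,d_\phi(z,z')$ for all $z,z'\in\omega$. It is \emph{$\phi$-differentiable} at $z$ if there is $\lambda\in\R$ such that
\[
\phi(z')-\phi(z)-\lambda\,(t'-t)=o(d_\phi(z,z'))\qquad\text{as }z'\to z .
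\]
\end{definition}

\begin{theorem}[\cite{FSSC}]
An intrinsic Lipschitz function $\phi$ is $\phi$-differentiable almost everywhere.
\end{theorem}

\begin{proof}
Write $z'=(t+s,\,x+\phi(z)s+y)$, and set $\rho=|s|+|y|^{1/2}$ and $D=\phi(z')-\phi(z)$. Then $d=d_\phi(z,z')$ equals $|s|+|y-\frac12Ds|^{1/2}$, so
\[
|d-\rho|\le|Ds|^{1/2}\le(L\,d\,|s|)^{1/2}.
\]
Since $|s|\le\min\{d,\rho\}$, we get $\rho\le(1+\sqrt L)\,d$ and $d\le(2+L)\rho$. In particular
\begin{equation}\label{e:rho}
|D|\le C\rho,\qquad C=L(2+L),
\end{equation}
and $\phi$ is continuous.

We use Definition~\ref{d:curves} with $u=\phi$ and $f(v)=v^2/2$. The point $z'=\Gamma_p(z,s)$ corresponds to $y=ps^2/2$, so $|Q_p|\le C(1+\sqrt{|p|})$. Thus \eqref{e:cone} holds for large $G$. By Lemma~\ref{l:kinetic}, $\phi$ solves \eqref{e:law} with a bounded source $g$, and \S~\ref{S:finer} applies with $\ell=2$.

Let $z$ be regular, as in the proof of Proposition~\ref{p:little}, and put $\lambda=g(z)$. Given $\varepsilon>0$, choose $E=E(p,q,\delta)\in\mathcal E$ containing $z$, with $p<\lambda<q$ and $q-p<\varepsilon$. Let $z'\to z$, that is, $\rho\to0$. Since $E^t$ has density one at $x$, and since \eqref{e:little} holds at $z$, there is $\bar z=(t,\bar x)\in E$ with
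\[
\bar x=x+y-\tfrac12\lambda s^2+o(\rho^2),\qquad \phi(\bar z)=\phi(z)+o(\rho).
\]
For $r\in\{p,q\}$ it follows that
\[
\Gamma_r(\bar z,s)-z'=\big(0,\ \tfrac12(r-\lambda)s^2+o(\rho^2)\big).
\]
By \eqref{e:rho}, applied to these two points, $|\phi(\Gamma_r(\bar z,s))-\phi(z')|\le C\sqrt\varepsilon\,\rho$ for small $\rho$. Moreover, since $\bar z\in E$, the number $\phi(\Gamma_r(\bar z,s))-\phi(\bar z)-\lambda s$ is at least $-\varepsilon|s|$ for one choice of $r$, and at most $\varepsilon|s|$ for the other. Hence
\[
|\phi(z')-\phi(z)-\lambda s|\le(\varepsilon+C\sqrt\varepsilon)\,\rho+o(\rho).
\]
As $\varepsilon$ is arbitrary and $\rho\le(1+\sqrt L)\,d$, the function $\phi$ is $\phi$-differentiable at $z$.
\end{proof}

\appendix

\section{Nonlinear functions of a given order}\label{S:flux}

For $f\in C^1(\R)$ write $\mathcal R(v,w)=f(w)-f(v)-f'(v)(w-v)$. The following notions are those of \cite[Appendix~A]{CMP}.

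\begin{definition}\label{d:nonlinear}
The function $f$ is \emph{nonlinear of order $\ell$ at $v$} if there is $c>0$ such that $|\mathcal R(v,w)|\ge c|w-v|^\ell$ for all $w$ near $v$. It is \emph{nonlinear of order $\ell$ in an interval $V$} if this inequality holds, with a single $c>0$, for all $v,w\in V$.
\end{definition}

\begin{lemma}\label{l:flux}
Each of the assumptions \textup{(a)} and \textup{(b)} of Theorem~\ref{t:main} implies \textup{(N1)} and \textup{(N2)}.
\end{lemma}

\begin{proof}
(a) Fix $v_0\in\R$. By Taylor's formula, $f^{(n)}(v_0)\ne0$ for some $2\le n\le\ell$. Let $V\ni v_0$ be an open interval of length at most $1$ on which $|f^{(n)}|\ge m>0$. Write a given $I\subset V$ as $[v,v+n\eta]$, and let $\Delta$ be the forward difference with step $\eta$. The mean value theorem for finite differences gives
\[
m\,\eta^n\le|\Delta^nf(v)|=|\Delta^{n-2}\Delta^2f(v)|\le2^{n-2}\max_{0\le j\le n-2}|\Delta^2f(v+j\eta)| .
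\]
Since $\eta^n=n^{-n}|I|^n\ge n^{-n}|I|^\ell$, this is (N1), with $a=v+j\eta$ and $b=a+2\eta$ for a maximizing $j$.

By Rolle's theorem, $f''$ has at most $n-2$ zeros in $V$. So $Z=\{f''=0\}$ is countable. Near a point outside $Z$ we have $|f'(v)-f'(w)|\ge c|v-w|\ge c|v-w|^{\ell-1}$, which is (N2).

(b) Let $V$ be a bounded open interval. The function $\mathcal R$ does not vanish on the connected set $\{(v,w)\in V^2:v<w\}$. Replacing $f$ by $-f$ if necessary, we may assume that it is positive there. For $v<w$, the slope $\frac{f(w)-f(v)}{w-v}$ has derivative $\mathcal R(v,w)/(w-v)^2>0$ with respect to $v$. It is thus smaller than its limit $f'(w)$ as $v\uparrow w$, which means that $\mathcal R(w,v)>0$ too. Hence $\mathcal R(v,w)\ge c|w-v|^\ell$ on $V^2$. Now (N1), with $I=[a,b]$, and (N2), with $Z=\emptyset$, follow from the identities
\begin{align*}
f(a)-2f\big(\tfrac{a+b}2\big)+f(b)&=\mathcal R\big(\tfrac{a+b}2,a\big)+\mathcal R\big(\tfrac{a+b}2,b\big),\\
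\big(f'(w)-f'(v)\big)(w-v)&=\mathcal R(v,w)+\mathcal R(w,v).\qedhere
\end{align*}
\end{proof}

\end{document}
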